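# An Exponential Separation Between Contamination Models via Adaptive Thresholding

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the mechanism generating outliers can change the sample complexity of a classical estimation problem exponentially. For sub-Gaussian data in dimension $p$ with a row-sparse covariance matrix, operator norm estimation can take $O(\log p)$ samples under Huber contamination and yet $\Omega(p)$ samples under total variation or adaptive contamination. We determine the minimax rates over $\ell_q$-sparse classes in all of these models. Our estimator for Huber's model builds a short list of corrected sample covariances, thresholds each one using its own variance component, and selects among them on held-out data.

## 1 Introduction

This paper compares the standard models of contaminated data. In Huber's model [11], a fraction $\varepsilon$ of the observations is drawn from an arbitrary distribution. Stronger models perturb the data distribution in total variation, or let an adversary inspect the clean sample before choosing the outliers. Canonne et al. [8] record the conventional wisdom that inspecting the sample does not help the adversary in estimation problems, covariance estimation included. They refute its analogue for a testing problem, with a polynomial gap. For estimation, the separations known to us concern distribution classes constructed for that purpose [2, 14]. It has remained open whether a standard estimation problem separates the models, and by how much.

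We answer this question using the $\ell_q$-sparse covariance matrices of Bickel and Levina [3]. Let $R$ be the sparsity level, $N$ the sample size, and $\rho=\sqrt{\log(Np)/N}$. In the usual high-dimensional regime, and up to truncation at one, we prove that the minimax operator norm error is
$$
R\rho^{1-q}+\varepsilon\log(1/\varepsilon)
$$
under Huber contamination, whereas it is
$$
R\rho^{1-q}+\varepsilon\log(1/\varepsilon)+\big(R\,\varepsilon^{2-2q}\big)^{1/(2-q)}
$$
under total variation, adaptive, and strong contamination. For matrices with $k$ nonzero entries per row, the additional term is $\varepsilon\sqrt k$. It cannot be reduced until $N$ is of order $p$, which produces the exponential separation.

Our estimator rests on the idea behind the work of Al-Ghattas and Sanz-Alonso [1], which builds on Cai and Liu [6]. One normalizes each entry of a covariance estimate by an estimated variance component, controls the normalized errors and the variance component uniformly, and then thresholds and sums along rows. We apply this idea to a different source of noise. The effect of the outliers can be undone by reweighting a small random subsample, which cuts the number of plausible covariance matrices down to a short list. The noise created by subsampling is heteroscedastic, and adaptive thresholding lets us pay only for its average size along a row.

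### 1.1 Related Work

#### 1.1.1 Contamination Models

Blanc et al. [4] and Blanc and Valiant [5] proved that adaptive and oblivious adversaries are equivalent up to factors polynomial in the sample size and in the logarithm of the domain size. Ben-David et al. [2] showed that learnable classes remain learnable under Huber contamination, but not under deletions. Lechner et al. [14] showed that adaptive insertions can also destroy learnability. Both negative results use a specially designed class on a countable domain. Our separation is consistent with [4, 5], since discretizing $\mathbb R^p$ gives a domain of size exponential in $p$. It shows that the dependence on the domain size is needed for a textbook problem.

We borrow two ideas from this literature. Enumerating subsamples and then selecting on fresh data appears in [2]. Turning a deletion attack into an adaptive insertion attack appears in [14].

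#### 1.1.2 Sparse Covariance Estimation

Without contamination, thresholding attains the minimax rate $R\rho^{1-q}$ [3, 7]. Chen et al. [9] obtained minimax rates under Huber contamination for banded matrices and for matrices with one small correlated block, a notion that they distinguish from row sparsity. Ozminkowski et al. [16] treat row-sparse matrices under strong contamination, for Gaussian data and Frobenius loss. In operator norm, thresholding an entrywise robust estimate gives $R(\rho+\varepsilon\log(1/\varepsilon))^{1-q}$, which our bounds improve in all four models. Expander graphs were used to defeat thresholding in sparse PCA in [13], and to prove lower bounds under differential privacy in [12]. Our hard instances use the same spectral gap.

### 1.2 Outline

Section 2 states the main results. Section 3 proves the bound under Huber contamination, using concentration inequalities collected in Section 4. Section 5 proves the lower bounds, and Section 6 proves the upper bound for the stronger models. Section 7 discusses open questions.

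**Notation.** We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if also $b\lesssim a$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $[n]=\{1,\dots,n\}$. We set $0^0=0$. "With high probability" means with probability at least $1-C/(Np)$. Arbitrary choices are made by fixed measurable rules.

## 2 Main Results

Section 2.1 defines the models and the estimators. Section 2.2 treats Huber contamination, and Section 2.3 compares it with the other models.

### 2.1 Setting and Estimators

Throughout, $N,p\ge2$, $q\in[0,1)$, $R\ge4$ and $\varepsilon\in(0,1/2]$.

**Assumption 2.1.** *The vectors $X,X_1,\dots,X_N\in\mathbb R^p$ are i.i.d. and centered, with law $P$ and covariance $\Sigma$. It holds that:*

*(i) $\mathbb E\,e^{\langle u,X\rangle}\le e^{\|u\|^2/2}$ for all $u\in\mathbb R^p$;*

*(ii) $\max_a\sum_b|\Sigma_{ab}|^q\le R$.*

Condition (i) implies $\|\Sigma\|\le1$. We observe $Y_1,\dots,Y_N$, where $Y_i=X_i$ outside an unknown set $O$. The four models are as follows.

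- **Huber** ($\mathsf H$). Each index belongs to $O$ independently with probability $\varepsilon$. The outliers are i.i.d. from an arbitrary law. Both $O$ and the outliers are independent of the clean sample.
- **Adaptive Huber** ($\mathsf{AH}$). The set $O$ is drawn as in $\mathsf H$, but the outliers may depend on $O$ and on the clean sample.
- **Total variation** ($\mathsf{TV}$). The $Y_i$ are i.i.d. from a law within total variation distance $\varepsilon$ of $P$. We couple each $Y_i$ maximally with $X_i$.
- **Strong** ($\mathsf S$). Both $O$ and the outliers may depend on the clean sample, subject to $|O|\le\varepsilon N$.

For each model $\mathsf M$, the minimax risk is
$$
\mathcal R_{\mathsf M}:=\inf_{\widehat\Sigma}\ \sup\ \big(\mathbb E\|\widehat\Sigma-\Sigma\|^2\big)^{1/2},
$$
where the supremum runs over all $P$ satisfying Assumption 2.1 and all contaminations allowed in $\mathsf M$.

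The estimators depend on the quantities
$$
n=\lfloor N/2\rfloor,\quad \rho=\sqrt{\frac{\log(Np)}N},\quad \eta=6(\varepsilon+\rho^2),\quad L=\log\frac1\eta,\quad \omega=\eta L,\quad k(t)=\lceil Rt^{-q}\rceil .
$$
They are used only when $\eta\le1/8$, in which case $\rho^2\le\eta\le\omega<1$ and $L\ge2$. Below, $c_0,c_1,c_2$ are sufficiently large universal constants.

**The list estimator.** Set $k=k(\rho)$, $\ell=\lfloor\eta n\rfloor$ and $T=4\log(1/\rho)$. For $i\in[n]$, let
$$
Z_{ia}=Y_{ia}\mathbf 1\{Y_{ia}^2\le T\},\qquad W_i(a,b)=Z_{ia}Z_{ib}.
$$
Call $S\subset[n]$ *regular* if $|S|=n-\ell$ and
$$
\frac1n\sum_{i\in B}\sum_{b\in J}W_i^2(a,b)\le c_1k\omega \tag{2.1}
$$
for all $a\in[p]$, all $J\subset[p]$ with $|J|\le k$, and all $B\subset S$ with $|B|\le\ell$.

Choose any regular set $S$, and output zero if none exists. For each $I\subset[n]$ with $|I|\le8\eta\omega n$, define a corrected sample covariance and its variance component by
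$$
\widehat\Sigma_I=\frac1{n-\ell}\Big(\sum_{i\in S}W_i+\frac1\omega\sum_{i\in I\setminus S}W_i-\frac1\omega\sum_{i\in I\cap S}W_i\Big),\qquad
\widehat\theta_I(a,b)=1+\frac1{\omega^2n}\sum_{i\in I}W_i^2(a,b).
$$
The list $\mathcal L$ consists of the adaptively thresholded matrices
$$
\Gamma_I(a,b)=\widehat\Sigma_I(a,b)\,\mathbf 1\big\{|\widehat\Sigma_I(a,b)|\ge c_0\rho\,\widehat\theta_I^{1/2}(a,b)\big\}.
$$
For each pair $\Gamma,\Gamma'\in\mathcal L$, choose a unit vector $u$ with $|u^\top(\Gamma-\Gamma')u|=\|\Gamma-\Gamma'\|$. Let $\mathcal U$ be the set of these vectors. The second half of the sample selects
$$
\widehat\Sigma^{\mathsf{list}}\in\arg\min_{\Gamma\in\mathcal L}\ \max_{u\in\mathcal U}\big|u^\top\Gamma u-\widehat\sigma^2(u)\big|,
\qquad
\widehat\sigma^2(u)=\frac1n\sum_{i=n+1}^{2n}\min\{\langle u,Y_i\rangle^2,4L\}.
$$

**The resilient estimator.** This construction follows the resilience principle of [18]. Let $\mathcal I_s$ be the family of subsets of $[p]^2$ that meet at most $s$ rows, in at most $s$ entries each. Define
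$$
\|\Delta\|_{(s)}=\max_{K\in\mathcal I_s}\Big(\sum_{(a,b)\in K}\Delta_{ab}^2\Big)^{1/2}.
$$
Fix $t\in[\rho,1]$ and let $k=k(t)$. Call a pair $(S,\Gamma)$ *admissible* if $S\subset[n]$ omits at most $\eta n$ indices, $\Gamma$ is symmetric with at most $k$ nonzero entries per row, and
$$
\Big\|\frac1n\sum_{i\in S\setminus B}Y_iY_i^\top-\Gamma\Big\|_{(2k)}\le c_2\big(kt+\eta\sqrt k+\omega\big) \tag{2.2}
$$
for all $B\subset S$ with $|B|\le\eta n$. The estimator $\widehat\Sigma^{\mathsf{res}}_t$ is the matrix of any admissible pair. It is zero if no such pair exists or if $kt>1$.

### 2.2 Error Bound under Huber Contamination

**Theorem 2.2.** *It holds that*
$$
\mathcal R_{\mathsf H}\lesssim R\rho^{1-q}+\varepsilon\log(1/\varepsilon).
$$

The proof uses $\widehat\Sigma^{\mathsf{list}}$ when $\rho<\eta$ and $k(\rho)>L$, and $\widehat\Sigma^{\mathsf{res}}_\rho$ otherwise. It also covers the oblivious model of [8], in which at most $\varepsilon N$ arbitrary outliers and their positions are fixed before the clean sample is drawn.

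**Remark 2.3 (Role of the Variance Component).** Selection from a list costs $\sqrt{\log|\mathcal L|/n}$. Listing all subsamples of size $n-\ell$, in the manner of [2], would therefore cost $\sqrt\omega$. Our shorter list costs $\omega$, but its entries carry subsampling noise. The variance component of this noise can be of order $L$ at individual entries, so a universal threshold would lose a factor $\sqrt L$ in our analysis. Its average over any $k$ entries of a row is bounded, and adaptive thresholding needs nothing more.

### 2.3 Comparison to Other Contamination Models

Define
$$
\kappa:=\big(R\,\varepsilon^{2-2q}\big)^{1/(2-q)}.
$$

**Theorem 2.4.** *In all four models, $\mathcal R_{\mathsf M}\gtrsim\varepsilon\log(1/\varepsilon)$. For $\mathsf M\in\{\mathsf{AH},\mathsf{TV},\mathsf S\}$, it also holds that*
$$
\mathcal R_{\mathsf M}\gtrsim\min\big\{\kappa,\sqrt{p/N},1\big\}.
$$

**Theorem 2.5.** *For $\mathsf M\in\{\mathsf{AH},\mathsf{TV},\mathsf S\}$,*
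$$
\mathcal R_{\mathsf M}\lesssim R\rho^{1-q}+\varepsilon\log(1/\varepsilon)+\kappa .
$$

**Corollary 2.6 (Exponential Separation).** *There are universal constants $c,C>0$ such that the following holds whenever $C\varepsilon\log(1/\varepsilon)\le\alpha\le c\min\{\kappa,1\}$.*

*(i) If $N/\log(Np)\ge(CR/\alpha)^{2/(1-q)}$, then $\mathcal R_{\mathsf H}\le\alpha$.*

*(ii) If $\mathcal R_{\mathsf M}\le\alpha$ for some $\mathsf M\in\{\mathsf{AH},\mathsf{TV},\mathsf S\}$, then $N\ge c^2p/\alpha^2$.*

*In particular, for $q=0$ and suitable universal constants $\varepsilon,R,\alpha$, accuracy $\alpha$ takes $O(\log p)$ samples in Huber's model and $\Omega(p)$ samples in each of the other three.*

*Proof.* Parts (i) and (ii) restate Theorems 2.2 and 2.4. For the last claim, take $\alpha=c$, a sufficiently small $\varepsilon$, and $R=\lceil\varepsilon^{-2}\rceil$, so that $\kappa\ge1$. ∎

**Corollary 2.7 (Minimax Rates).** *Fix $\beta>1$ and $C_0>0$. Suppose that $p\ge N^\beta$, that $R\le C_0N^{(1-q)/2}(\log p)^{-(3-q)/2}$, and that $N$ is sufficiently large. Then, with constants depending only on $\beta,C_0,q$,*
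$$
\mathcal R_{\mathsf H}\asymp\min\big\{R\rho^{1-q}+\varepsilon\log(1/\varepsilon),\,1\big\},
$$
$$
\mathcal R_{\mathsf{AH}}\asymp\mathcal R_{\mathsf{TV}}\asymp\mathcal R_{\mathsf S}\asymp\min\big\{R\rho^{1-q}+\varepsilon\log(1/\varepsilon)+\kappa,\,1\big\}.
$$

*Proof.* Under these conditions, Cai and Zhou [7, Theorem 2 and its proof] show that the root mean squared minimax error without contamination is at least a constant times $(R-1)(\log p/N)^{(1-q)/2}$. Their family consists of centered Gaussians whose covariances have unit diagonal, norm at most $4/3$, and $\max_a\sum_{b\ne a}|\Sigma_{ab}|^q\le R-1$. After halving the covariances, this family satisfies Assumption 2.1.

Every model allows uncontaminated data, and $\log(Np)\le2\log p$. Hence $\mathcal R_{\mathsf M}\gtrsim R\rho^{1-q}$. The claim now follows from Theorems 2.2, 2.4 and 2.5, since $p\ge N$ and the zero estimator has error at most one. ∎

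**Remark 2.8.** For $q>0$ and fixed $R$, the models have different exponents in $\varepsilon$. For example, when $q=2/3$ the contamination error is $\varepsilon\log(1/\varepsilon)$ in Huber's model and $\sqrt\varepsilon$ in the others.

**Remark 2.9 (Computation).** The list estimator takes time exponential in $N$. In the last claim of Corollary 2.6, however, $N=O(\log p)$, so it needs only polynomially many arithmetic operations and eigendecompositions in $p$. The lower bounds apply to all estimators.

## 3 Error Analysis for the List Estimator

This section proves Theorem 2.2. We begin with two observations that are also used in Section 6. First, for $t\in(0,1]$, Assumption 2.1 (ii) gives
$$
\#\{b:|\Sigma_{ab}|>t\}\le k(t),\qquad \sum_{b:|\Sigma_{ab}|\le t}|\Sigma_{ab}|\le Rt^{1-q}\le k(t)\,t\le2Rt^{1-q}. \tag{3.1}
$$
Second, it is enough to prove high probability bounds when $\eta$ is small and $|O|\le\eta n$.

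**Lemma 3.1.** *If $\eta>1/8$, the bounds in Theorems 2.2 and 2.5 hold. If $\eta\le1/8$, then $\omega\lesssim\varepsilon\log(1/\varepsilon)+\rho$. In the latter case, $\mathcal R_{\mathsf M}\lesssim r+\rho$ whenever some estimator satisfies, uniformly over model $\mathsf M$,*
$$
\mathbb P\big(|O|\le\eta n,\ \|\widehat\Sigma-\Sigma\|>r\big)\lesssim1/(Np).
$$

*Proof.* If $\eta>1/8$, both bounds are at least a universal constant, and the zero estimator suffices. Otherwise,
$$
\omega\le6\varepsilon\log(1/\varepsilon)+6\rho^2\log(1/\rho^2)\lesssim\varepsilon\log(1/\varepsilon)+\rho.
$$
In each model, $|O|$ is at most $\varepsilon N$ or is dominated by a Binomial$(N,\varepsilon)$ variable. By Bernstein's inequality (4.2),
$$
|O|\le2\varepsilon N+2\log(Np)\le\eta n
$$
with high probability.

Replace $\widehat\Sigma$ by zero whenever $\|\widehat\Sigma\|>2$. This never increases the error and bounds it by 3. The mean squared error is then at most $r^2+C/(Np)\lesssim r^2+\rho^2$. ∎

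In the next four lemmas, we assume that $\eta\le1/8$, $\rho<\eta$ and $k=k(\rho)>L$. Since $x\log(1/x)$ increases on $(0,1/e)$,
$$
|W_i(a,b)|\le T,\qquad T\rho\le4\omega. \tag{3.2}
$$
We condition on $O$ and on the outliers, and assume that $|O|\le\eta n$. In Huber's model, the $X_i$ remain i.i.d. with law $P$ under this conditioning. Fix $G\subset[n]\setminus O$ with $|G|=n-\ell$, and put
$$
\overline\Sigma=\frac1{n-\ell}\sum_{i\in G}W_i .
$$

**Lemma 3.2.** *With high probability, $\max_{a,b}|\overline\Sigma_{ab}-\Sigma_{ab}|\lesssim\rho$ and $G$ is regular.*

*Proof.* For $i\in G$, Cauchy–Schwarz and (4.1) give
$$
|\mathbb EW_i(a,b)-\Sigma_{ab}|\lesssim e^{-T/4}=\rho.
$$
Since $|W_i(a,b)|\le|X_{ia}X_{ib}|$, the first claim follows from (4.3) and a union bound.

For regularity, write
$$
W_i^2(a,b)\le4L\,X_{ib}^2+V_i(a,b),\qquad V_i(a,b):=W_i^2(a,b)\mathbf 1\{X_{ia}^2>4L\}.
$$

*Controlling the first term:* Apply Lemma 4.1 to the coordinate projections of rank at most $k$, of which there are at most $(p+1)^k$. With high probability, for all $|J|\le k$ and $|B|\le\ell$,
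$$
\frac1n\sum_{i\in B}\sum_{b\in J}X_{ib}^2\lesssim\eta k+\omega+k\rho^2\lesssim\eta k.
$$
Here we used $L<k$ and $\rho^2\le\eta$. The first term thus contributes at most $Ck\omega$ to (2.1).

*Controlling the second term:* We have $0\le V_i(a,b)\le T^2$. By Cauchy–Schwarz and (4.1), $\mathbb EV_i(a,b)\lesssim e^{-L}=\eta$. Inequality (4.2), a union bound and (3.2) give, with high probability,
$$
\max_{a,b}\frac1n\sum_{i\in G}V_i(a,b)\lesssim\eta+T^2\rho^2\lesssim\omega .
$$
Summing over $b\in J$ contributes at most $Ck\omega$. Hence (2.1) holds for a large enough $c_1$. ∎

The next lemma is deterministic. Its proof uses Maurey's empirical method [17], while keeping track of the variance at each entry.

**Lemma 3.3.** *Suppose that $G$ and $S$ are regular. There exists $I\subset[n]$ with $|I|\le8\eta\omega n$ such that, for all $a,b$ and all $|J|\le k$,*
$$
|\widehat\Sigma_I(a,b)-\overline\Sigma_{ab}|\lesssim\rho\,\widehat\theta_I^{1/2}(a,b),\qquad \sum_{b\in J}\widehat\theta_I(a,b)\lesssim k .
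$$

*Proof.* Let $D=(G\setminus S)\cup(S\setminus G)$, and define
$$
\theta(a,b)=1+\frac1{\omega n}\sum_{i\in D}W_i^2(a,b).
$$
Each of the two parts of $D$ has at most $\ell$ elements and lies in a regular set. Therefore
$$
\sum_{b\in J}\theta(a,b)\le(1+2c_1)k. \tag{3.3}
$$

Let $(\xi_i)_{i\in D}$ be independent Bernoulli$(\omega)$ variables, and put $I=\{i\in D:\xi_i=1\}$. By Markov's inequality, $|I|\le8\eta\omega n$ with probability at least $3/4$. Set $\varsigma_i=1$ on $G\setminus S$ and $\varsigma_i=-1$ on $S\setminus G$. For a fixed entry $(a,b)$, which we suppress,
$$
\frac{n-\ell}n\big(\widehat\Sigma_I-\overline\Sigma\big)=\sum_{i\in D}\frac{(\xi_i-\omega)\varsigma_iW_i}{\omega n}=:E_1,\qquad
\widehat\theta_I-\theta=\sum_{i\in D}\frac{(\xi_i-\omega)W_i^2}{\omega^2n}=:E_2 .
$$
We apply (4.2) to both sums with $x=4\log(Np)\le12n\rho^2$. The resulting bounds hold at all entries with probability at least $1-4p^2(Np)^{-4}\ge3/4$.

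*Controlling $E_1$:* The summands are bounded by $T/(\omega n)$, and their variances sum to at most $\theta/n$. By (3.2) and $\theta\ge1$,
$$
|E_1|\lesssim\rho\,\theta^{1/2}+T\rho^2/\omega\lesssim\rho\,\theta^{1/2}.
$$

*Controlling $E_2$:* The summands are bounded by $T^2/(\omega^2n)$, and their variances sum to at most $T^2\theta/(\omega^2n)$. Thus
$$
|E_2|\lesssim(T\rho/\omega)\,\theta^{1/2}+(T\rho/\omega)^2\lesssim\theta^{1/2}.
$$
It follows that $|\widehat\theta_I-\theta|\le\theta/2+C$. Both $\theta$ and $\widehat\theta_I$ are at least one, so $\widehat\theta_I\asymp\theta$.

All of these bounds hold together with probability at least $1/2$, so some $I$ satisfies them. The result follows from (3.3) and $n-\ell\ge n/2$. ∎

**Lemma 3.4.** *On the event of Lemma 3.2, $\min_{\Gamma\in\mathcal L}\|\Gamma-\Sigma\|\lesssim k\rho$.*

*Proof.* A regular set exists because $G$ is regular. Take $I$ from Lemma 3.3, and let $\tau_{ab}=c_0\rho\,\widehat\theta_I^{1/2}(a,b)$. Since $\widehat\theta_I\ge1$, a large enough $c_0$ ensures that
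$$
|\widehat\Sigma_I(a,b)-\Sigma_{ab}|\le\tau_{ab}/2\qquad\text{for all }a,b.
$$
If the entry $(a,b)$ survives thresholding, then $|\Sigma_{ab}|\ge\tau_{ab}/2$ and the error is at most $\tau_{ab}/2$. If it does not, the error equals $|\Sigma_{ab}|\le3\tau_{ab}/2$. In both cases,
$$
|\Gamma_I(a,b)-\Sigma_{ab}|\le\tfrac32\min\{|\Sigma_{ab}|,\tau_{ab}\}.
$$

Let $J_a=\{b:|\Sigma_{ab}|>\rho\}$. The norm of a symmetric matrix is at most its largest absolute row sum. By (3.1), Cauchy–Schwarz and Lemma 3.3,
$$
\|\Gamma_I-\Sigma\|\lesssim\max_a\Big[\rho\Big(k\sum_{b\in J_a}\widehat\theta_I(a,b)\Big)^{1/2}+\sum_{b\notin J_a}|\Sigma_{ab}|\Big]\lesssim k\rho. \qquad ∎
$$

The selection step is a minimum distance argument in the style of Yatracos [20].

**Lemma 3.5.** *Condition also on $Y_1,\dots,Y_n$, and suppose that a regular set exists. With high probability,*
$$
\|\widehat\Sigma^{\mathsf{list}}-\Sigma\|\le3\min_{\Gamma\in\mathcal L}\|\Gamma-\Sigma\|+C\omega .
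$$

*Proof.* Since $8\eta\omega\le1$, inequality (4.4) gives
$$
\log|\mathcal L|\le8\eta^2Ln\log\frac e{8\eta^2L}\le16\omega^2n .
$$
The set $\mathcal U$ has at most $|\mathcal L|^2$ elements and is fixed by the conditioning. The vectors $X_{n+1},\dots,X_{2n}$ are still i.i.d. with law $P$. This is the step that fails if the outliers may depend on the clean data.

Replacing $Y_i$ by $X_i$ changes $\widehat\sigma^2(u)$ by at most $4L\eta=4\omega$. By Cauchy–Schwarz and (4.1), truncation at $4L$ has bias at most $C\eta$. Apply (4.3) with
$$
x=\log(|\mathcal L|^2Np)\lesssim n(\omega^2+\rho^2)\lesssim n\omega^2.
$$
A union bound shows that, with high probability,
$$
\Lambda:=\max_{u\in\mathcal U}|\widehat\sigma^2(u)-u^\top\Sigma u|\lesssim\omega.
$$

Let $\Gamma^*$ be a closest element of $\mathcal L$ to $\Sigma$. The set $\mathcal U$ contains a vector attaining the norm of $\widehat\Sigma^{\mathsf{list}}-\Gamma^*$. The definition of the estimator therefore gives
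$$
\|\widehat\Sigma^{\mathsf{list}}-\Gamma^*\|\le2\max_{u\in\mathcal U}|u^\top\Gamma^*u-\widehat\sigma^2(u)|\le2\|\Gamma^*-\Sigma\|+2\Lambda .
$$
The triangle inequality completes the proof. ∎

*Proof of Theorem 2.2.* By Lemma 3.1, we may assume that $\eta\le1/8$ and $|O|\le\eta n$. Let $k=k(\rho)$.

If $\rho<\eta$ and $k>L$, Lemmas 3.2, 3.4 and 3.5 show that the list estimator has error at most $C(k\rho+\omega)$ with high probability.

Otherwise, $\eta\sqrt k\le k\rho+\omega$. Lemma 6.3 with $t=\rho$ then gives the same bound for the resilient estimator.

In both cases, (3.1) and Lemma 3.1 yield the result. ∎

## 4 Quadratic Forms on Small Subsamples

This section supplies the concentration inequalities used in Sections 3 and 6.

### 4.1 Background

The following facts are standard; see [19, Chapter 2]. Under Assumption 2.1 (i), every unit vector $u$ satisfies
$$
\mathbb P\big(\langle u,X\rangle^2>x\big)\le2e^{-x/2},\qquad \mathbb E\langle u,X\rangle^8\lesssim1. \tag{4.1}
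$$
If $\zeta_i$ are independent and centered, with $|\zeta_i|\le M$ and $\sum_i\mathbb E\zeta_i^2\le V$, then with probability at least $1-2e^{-x}$,
$$
\Big|\sum_i\zeta_i\Big|\le\sqrt{2Vx}+Mx. \tag{4.2}
$$
If $|f(X)|\le|\langle u,X\rangle\langle v,X\rangle|$ for unit vectors $u,v$, then $f(X)$ is sub-exponential. With probability at least $1-2e^{-x}$,
$$
\Big|\frac1j\sum_{i=1}^jf(X_i)-\mathbb Ef(X)\Big|\lesssim\sqrt{x/j}+x/j. \tag{4.3}
$$
Finally, for real $y\in(0,n]$,
$$
\#\{B\subset[n]:|B|\le y\}\le(en/y)^y. \tag{4.4}
$$

### 4.2 A Uniform Bound

**Lemma 4.1.** *Let $\eta\le1/8$, and let $\mathcal A$ be a finite family of positive semidefinite matrices with norm at most one and trace at most $r$. With high probability, for all $A\in\mathcal A$ and all $B\subset[n]$ with $|B|\le2\eta n$,*
$$
\frac1n\sum_{i\in B}X_i^\top AX_i\lesssim\eta r+\omega+\frac{\log|\mathcal A|}n .
$$

*Proof.* We linearize as in [10]. For an independent standard Gaussian vector $g$,
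$$
\mathbb E\,e^{X^\top AX/4}=\mathbb E\,e^{\langle A^{1/2}g,X\rangle/\sqrt2}\le\mathbb E\,e^{g^\top Ag/4}=\det(\mathrm{Id}-A/2)^{-1/2}\le e^{r/2}.
$$
For fixed $A$ and $B$, Markov's inequality shows that
$$
\sum_{i\in B}X_i^\top AX_i\le2r|B|+4x
$$
with probability at least $1-e^{-x}$. Take $x=\log|\mathcal A|+2\eta n\log(e/(2\eta))+\log(Np)$. A union bound using (4.4), together with $\rho^2\le\omega$, proves the claim. ∎

## 5 Lower Bounds

This section proves Theorem 2.4. The idea is to write a sparse matrix as a low-rank part of large norm plus a remainder of small norm. We place the remainder in a rare mixture component. Once that component is deleted or imitated, only the low-rank part distinguishes the hypotheses, and detecting it takes order $p$ samples.

We use the following form of Le Cam's method. Suppose that a data law $\mathbb Q_0$ has true covariance $\Sigma_0$. Suppose also that $\mathbb Q_1$ is a mixture of data laws whose true covariances are at distance at least $r$ from $\Sigma_0$. Then
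$$
d_{\mathrm{TV}}(\mathbb Q_0,\mathbb Q_1)\le1/2\quad\Longrightarrow\quad\mathcal R_{\mathsf M}\ge r/4. \tag{5.1}
$$
Indeed, the test $\mathbf 1\{\|\widehat\Sigma-\Sigma_0\|\ge r/2\}$ errs with probability at least $1/4$ under one of the two laws.

Marcus, Spielman and Srivastava [15, Theorem 1.1] proved that, for $d\ge3$ and any $m$, some union of $d$ perfect matchings between two sets of size $m$ has all nontrivial eigenvalues bounded by $2\sqrt{d-1}$ in absolute value. Consequently, for all $m,d\ge1$, there is a sum $F$ of $d$ permutation matrices of size $m$ such that
$$
F=dU+E,\qquad U=\tfrac1m\mathbf 1\mathbf 1^\top,\qquad\|E\|\le2\sqrt d. \tag{5.2}
$$
For $d\le2$, this follows directly from $\|E\|\le d$.

We may assume that $p=2m$, since for odd $p$ we can set the last coordinate to zero. Put
$$
w=\frac\varepsilon4,\qquad d=\Big\lfloor\big(R\varepsilon^{-q}/2\big)^{2/(2-q)}\Big\rfloor\ge1,\qquad\delta=\min\Big\{\frac{w\sqrt d}4,\sqrt{\frac m{10N}},\frac12\Big\}.
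$$
Since $\varepsilon\sqrt d\ge\kappa/(2\sqrt2)$, we have $\delta\gtrsim\min\{\kappa,\sqrt{p/N},1\}$.

For $z=(x,y)\in\{\pm1\}^m\times\{\pm1\}^m$ and an $m\times m$ matrix $A$, write
$$
A^z=\operatorname{diag}(z)\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}\operatorname{diag}(z),
$$
so that $\|A^z\|=\|A\|$. Define $P_0=\mathcal N(0,\mathrm{Id}/2)$ and
$$
\Sigma_z'=\tfrac12(\mathrm{Id}+\delta U^z),\qquad\Sigma_z''=\Sigma_z'+\frac\delta{2wd}E^z,\qquad P_z=(1-w)\,\mathcal N(0,\Sigma_z')+w\,\mathcal N(0,\Sigma_z'').
$$

**Lemma 5.1.** *The laws $P_0$ and $P_z$ satisfy Assumption 2.1, and their covariances are at distance $\delta/2$.*

*Proof.* The claim about Assumption 2.1 is immediate for $P_0$. The spectrum of $\Sigma_z'$ lies in $[1/4,3/4]$. By (5.2),
$$
\|\Sigma_z''-\Sigma_z'\|\le\delta/(w\sqrt d)\le1/4.
$$
Both components of $P_z$ are therefore well defined and have covariance at most $\mathrm{Id}$, which gives condition (i).

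The covariance of $P_z$ is
$$
\Sigma_z=\Sigma_z'+\frac\delta{2d}E^z=\frac12\Big(\mathrm{Id}+\frac\delta dF^z\Big).
$$
Each row and column of $F$ consists of nonnegative integers summing to $d$. Since $\delta\le\varepsilon\sqrt d$,
$$
\sum_b|(\Sigma_z)_{ab}|^q\le1+d(\delta/d)^q\le1+d^{1-q/2}\varepsilon^q\le1+R/2\le R .
$$
Finally, $\|F\|=d$ gives $\|\Sigma_z-\mathrm{Id}/2\|=\delta/2$. ∎

**Lemma 5.2.** *If $z$ is uniformly distributed and $j\le N$, then*
$$
d_{\mathrm{TV}}\big(\mathbb E_z\,\mathcal N(0,\Sigma_z')^{\otimes j},\,P_0^{\otimes j}\big)\le1/4.
$$

*Proof.* We use the standard second moment method. Let $z'=(x',y')$ be an independent copy of $z$, and let $f_z$ be the density of $\mathcal N(0,\Sigma_z')$ with respect to $P_0$. Gaussian integration gives
$$
\int f_zf_{z'}\,dP_0=\det\big(\mathrm{Id}-\delta^2U^zU^{z'}\big)^{-1/2}=(1-h)^{-1},\qquad h=\frac{\delta^2\langle x,x'\rangle\langle y,y'\rangle}{m^2}.
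$$
The second equality holds because $\delta^2U^zU^{z'}$ has two diagonal blocks, each of rank at most one and trace $h$.

Since $|h|\le1/4$, the $\chi^2$ divergence of the mixture from $P_0^{\otimes j}$ satisfies
$$
1+\chi^2=\mathbb E(1-h)^{-j}\le\mathbb E\,e^{2N|h|}\le\Big(\mathbb E\,e^{N\delta^2\langle x,x'\rangle^2/m^2}\Big)^2\le\Big(1-\frac{2N\delta^2}m\Big)^{-1}\le\frac54 .
$$
Here we used $2|ab|\le a^2+b^2$ and the bound $\mathbb E\,e^{\lambda\langle x,x'\rangle^2}\le(1-2\lambda m)^{-1/2}$ for Rademacher sums. The claim follows from $d_{\mathrm{TV}}\le\frac12\sqrt{\chi^2}$. ∎

*Proof of Theorem 2.4.* For the second bound, we apply (5.1) to the null $P_0$ and the alternative $P_z$ with uniform $z$. By Lemma 5.1, we may take $r=\delta/2$.

*Total variation model:* Under the alternative, replace $P_z$ by $\mathcal N(0,\Sigma_z')$, which is within distance $w$ of it. Leave the null uncontaminated. Lemma 5.2 verifies the hypothesis of (5.1).

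*Adaptive Huber model:* Leave the alternative uncontaminated. Its data can be generated by drawing $z$ and a set $O'$ that contains each index independently with probability $w$. Points in $O'$ come from the second mixture component, and the others from the first. Let $\mathsf K$ be the conditional law of the points in $O'$, given $O'$ and the remaining points, with $z$ integrated out.

Under the null, the adversary forms $O'$ by retaining each index of $O$ with probability $1/4$. It then inspects the clean points outside $O'$ and draws the points in $O'$ from $\mathsf K$. All other points are left unchanged.

The set $O'$ has the same law under both hypotheses. Given $O'$, the laws of the remaining points are within distance $1/4$, by Lemma 5.2. Applying the same kernel $\mathsf K$ cannot increase this distance, so (5.1) applies.

*Strong model:* Draw $O'$ directly and use the same attack, unless $|O'|>\varepsilon N$, in which case do nothing. By Markov's inequality, this changes the data law by at most $1/4$. The total distance is at most $1/2$.

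It remains to prove the first bound. Let the null be the point mass at the origin. Let the alternative put mass $w/2$ at each of $\pm\lambda e_1$, where $\lambda^2=\log(1/w)$, and the remaining mass at the origin. Since $w\lambda^{2j}\le j!$ and $\binom{2j}j\ge2^j$, the alternative satisfies
$$
\mathbb E\,e^{\langle u,X\rangle}=1+\sum_{j\ge1}\frac{w\lambda^{2j}u_1^{2j}}{(2j)!}\le e^{u_1^2/2}.
$$
Its covariance is $w\log(1/w)\,e_1e_1^\top$, so Assumption 2.1 holds. In models $\mathsf H$, $\mathsf{AH}$ and $\mathsf{TV}$, the adversary can turn null data exactly into alternative data. In model $\mathsf S$, it can do so up to distance $1/4$, as above. Thus (5.1) gives $\mathcal R_{\mathsf M}\gtrsim\varepsilon\log(1/\varepsilon)$. ∎

## 6 Error Analysis for the Resilient Estimator

This section proves Theorem 2.5. We assume throughout that $\eta\le1/8$.

**Lemma 6.1.** *Every matrix satisfies $\|\Delta\|_{(s)}\le s\max_{a,b}|\Delta_{ab}|$. If $\Delta$ is symmetric with at most $s$ nonzero entries per row, then $\|\Delta\|\le\|\Delta\|_{(s)}$.*

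*Proof.* The first claim holds because sets in $\mathcal I_s$ have at most $s^2$ elements. For the second, let $J_a$ be the support of row $a$, and let $r_a$ be the Euclidean norm of that row. By Cauchy–Schwarz and symmetry,
$$
\|\Delta v\|^2\le\sum_ar_a^2\sum_{b\in J_a}v_b^2=\sum_bv_b^2\sum_{a\in J_b}r_a^2\le\|v\|^2\|\Delta\|_{(s)}^2 .
$$
The last step uses that $\{(a,c):a\in J_b,\ c\in J_a\}$ belongs to $\mathcal I_s$. ∎

**Lemma 6.2.** *Fix an integer $s\ge1$. With high probability, for all $B\subset[n]$ with $|B|\le2\eta n$,*
$$
\Big\|\frac1n\sum_{i\in B}X_iX_i^\top\Big\|_{(s)}\lesssim\eta\sqrt s+\omega+s^2\rho^2 .
$$

*Proof.* For each nonempty $K\in\mathcal I_s$, take a $1/2$-net of the Frobenius unit sphere of matrices supported on $K$, with at most $5^{s^2}$ elements. The union $\mathcal V$ of these nets satisfies
$$
|\mathcal V|\le\big(5(p^2+1)\big)^{s^2},\qquad\|\Delta\|_{(s)}\le2\max_{V\in\mathcal V}\operatorname{tr}(V^\top\Delta).
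$$
Each $V\in\mathcal V$ has rank at most $s$ and Frobenius norm one, so its nuclear norm is at most $\sqrt s$. Let $A_V$ be the matrix absolute value of $(V+V^\top)/2$. Then $\|A_V\|\le1$, $\operatorname{tr}A_V\le\sqrt s$, and $x^\top Vx\le x^\top A_Vx$ for all $x$. Apply Lemma 4.1 to the family $\{A_V:V\in\mathcal V\}$. ∎

**Lemma 6.3.** *Fix $t\in[\rho,1]$ and let $k=k(t)$. With high probability over the clean sample, every contamination with $|O|\le\eta n$ satisfies*
$$
\|\widehat\Sigma_t^{\mathsf{res}}-\Sigma\|\lesssim kt+\eta\sqrt k+\omega .
$$

*Proof.* The claim is trivial if $kt>1$, so suppose that $kt\le1$. Let $\Sigma^t$ retain the entries of $\Sigma$ that exceed $t$ in absolute value. By (3.1), it has at most $k$ nonzero entries per row, and $\|\Sigma-\Sigma^t\|\le kt$.

By (4.3) and a union bound, with high probability all entries of $\frac1n\sum_{i\le n}X_iX_i^\top-\Sigma^t$ are at most $Ct$ in absolute value. We work on this event and on that of Lemma 6.2 with $s=2k$.

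Put $G=[n]\setminus O$. For $B\subset G$ with $|B|\le\eta n$, the complement of $G\setminus B$ in $[n]$ has at most $2\eta n$ elements. Lemmas 6.1 and 6.2 give
$$
\Big\|\frac1n\sum_{i\in G\setminus B}Y_iY_i^\top-\Sigma^t\Big\|_{(2k)}\lesssim kt+\eta\sqrt k+\omega+k^2\rho^2 .
$$
Since $k^2\rho^2\le kt$, the pair $(G,\Sigma^t)$ is admissible for a large enough $c_2$.

Let $(S,\Gamma)$ be any admissible pair. Both $S\setminus G$ and $G\setminus S$ have at most $\eta n$ elements. We can therefore apply (2.2) to both pairs with the same remaining set $S\cap G$. By Lemma 6.1 and the triangle inequality,
$$
\|\Gamma-\Sigma^t\|\le\|\Gamma-\Sigma^t\|_{(2k)}\le2c_2\big(kt+\eta\sqrt k+\omega\big).
$$
Adding $\|\Sigma-\Sigma^t\|\le kt$ finishes the proof. ∎

*Proof of Theorem 2.5.* By Lemma 3.1, we may assume that $\eta\le1/8$ and $|O|\le\eta n$. Choose
$$
t=\max\big\{\rho,\ (\eta^2/R)^{1/(2-q)}\big\}\le1.
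$$
Then $t^{1-q/2}\ge\eta/\sqrt R$, so $\eta\sqrt{k(t)}\lesssim Rt^{1-q}$. With $\gamma=(2-2q)/(2-q)\in(0,1]$, Lemma 6.3 bounds the error by a constant times
$$
Rt^{1-q}+\omega\le R\rho^{1-q}+R^{1/(2-q)}\eta^\gamma+\omega .
$$
Since $\eta^\gamma\le6\varepsilon^\gamma+6\rho^{2\gamma}$, $2\gamma\ge1-q$ and $\rho\le1$, the middle term is at most $6\kappa+6R\rho^{1-q}$. Lemma 3.1 yields the result. ∎

## 7 Conclusions and Future Work

We have shown that Huber's model can require exponentially fewer samples than the other standard contamination models, and we have identified the minimax rate for sparse covariance estimation in each. Either letting the outliers depend on the clean data or letting the adversary remove part of the distribution is enough to lose the advantage. Three questions remain.

- *Gaussian data*: Our hard distributions are mixtures of two centered Gaussians. We do not know whether a comparable separation occurs in a standard estimation problem with exactly Gaussian clean data.
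- *Computation and tuning*: Our estimators use $q$, $R$ and $\varepsilon$, and their cost is exponential in the sample size. It would be useful to attain the rate of Theorem 2.2 without these inputs, or in time polynomial in all parameters.
- *Covariance operators*: The logarithm of the dimension enters through union bounds over entries. The empirical process methods of [1] may allow it to be replaced by the squared expected supremum of a normalized process.

## References

[1] O. Al-Ghattas and D. Sanz-Alonso. Covariance operator estimation via adaptive thresholding. arXiv:2405.18562, 2024.

[2] S. Ben-David, A. Bie, G. Kamath, and T. Lechner. Distribution learnability and robustness. *NeurIPS*, 2023.

[3] P. J. Bickel and E. Levina. Covariance regularization by thresholding. *Ann. Statist.*, 36, 2008.

[4] G. Blanc, J. Lange, A. Malik, and L.-Y. Tan. On the power of adaptivity in statistical adversaries. *COLT*, 2022.

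[5] G. Blanc and G. Valiant. Adaptive and oblivious statistical adversaries are equivalent. arXiv:2410.13548, 2024.

[6] T. T. Cai and W. Liu. Adaptive thresholding for sparse covariance matrix estimation. *J. Amer. Statist. Assoc.*, 106, 2011.

[7] T. T. Cai and H. H. Zhou. Optimal rates of convergence for sparse covariance matrix estimation. *Ann. Statist.*, 40, 2012.

[8] C. Canonne, S. B. Hopkins, J. Li, A. Liu, and S. Narayanan. The full landscape of robust mean testing: sharp separations between oblivious and adaptive contamination. *FOCS*, 2023.

[9] M. Chen, C. Gao, and Z. Ren. Robust covariance and scatter matrix estimation under Huber's contamination model. *Ann. Statist.*, 46, 2018.

[10] D. Hsu, S. M. Kakade, and T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.*, 17, 2012.

[11] P. J. Huber. Robust estimation of a location parameter. *Ann. Math. Statist.*, 35, 1964.

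[12] S. Kumar, S. Pandey, P. Sarkar, and K. Tian. On the curse of dimensionality in private sparse covariance estimation and PCA. arXiv:2606.21951, 2026.

[13] S. Kumar, P. Sarkar, K. Tian, and P. Zhang. Combinatorial sparse PCA beyond the spiked identity model. arXiv:2603.02607, 2026.

[14] T. Lechner, A. Bie, and G. Kamath. On the learnability of distribution classes with adaptive adversaries. *ICML*, 2025.

[15] A. W. Marcus, D. A. Spielman, and N. Srivastava. Interlacing families IV: bipartite Ramanujan graphs of all sizes. *SIAM J. Comput.*, 47, 2018.

[16] S. Ozminkowski, H. Jiang, and M. Neykov. Statistical guarantees for covariance estimation with adversarial corruption under constraints. arXiv:2610.10840, 2026.

[17] G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, École Polytechnique, 1980–1981.

[18] J. Steinhardt, M. Charikar, and G. Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. *ITCS*, 2018.

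[19] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

[20] Y. G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.*, 13, 1985.
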